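\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\bu{\mathbf u}
\def\bv{\mathbf v}
\def\bw{\mathbf w}
\def\SP{\mathcal P}
\def\ord{\operatorname{ord}}

\begin{document}

\title[Optimal distortion between Cantor sets]{Optimal distortion between Cantor sets: arithmetic exponent, generic law and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\bf Key words and phrases:} self-similar set, Lipschitz equivalence, modulus of continuity, transcendence type.}

\begin{abstract}
Two dust-like self-similar sets of the same dimension $s$ need not be Lipschitz equivalent. We ask by how much a homeomorphism between them must distort distances of size $r$. For commensurable ratios, either the distortion can be bounded, or its optimal exponent as a power of $\log(1/r)$ is $1/(sD)$, where $D$ is the smaller degree of the two Falconer--Marsh fields. For almost every pair of sets with $m$ branches, the logarithm of the optimal distortion has order $(\log\log(1/r))^{1/m}$. We also prove that slowly growing distortion forces Lipschitz equivalence for arbitrary algebraic weights, and we find the exact threshold above which the dimension is the only invariant.
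\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be the attractor of $m\ge2$ contracting similarities of a Euclidean space, with ratios $r_1,\dots,r_m$. Throughout, $E$ is \emph{dust-like}: its $m$ pieces are disjoint. If $s=\dim_HE$, the \emph{weights} $p_i=r_i^s$ form a probability vector $p$. Let $F$ be a second dust-like set of dimension $s$, with weight vector $q$.

Falconer and Marsh \cite{FM} found that a bi-Lipschitz bijection $E\to F$ can exist only under arithmetic conditions. For instance, the fields $\Q(p)$ and $\Q(q)$ must agree. Their problem of classifying dust-like sets was solved by Rao, Ruan and Wang \cite{RRW} for full rank and for two branches, and by Xi and Xiong \cite{XX} for commensurable ratios. Rao and Zhang \cite{RZ} solved the coplanar case, using the directional growth function of Fan, Rao and Zhang \cite{FRZ}.

All this arithmetic disappears if a little distortion is allowed. There are bi-H\"older bijections with exponents arbitrarily close to $1$ \cite{FM}. There is even a bijection which changes distances of size $r$ by a factor of at most $r^{-o(1)}$, by Xi \cite{Xi07}; see also Wang and Xi \cite{WX}. Our subject is the range between these two kinds of results: \emph{what is the least possible distortion?} To our knowledge its order of growth has not been determined for any inequivalent pair of dust-like sets of equal dimension.

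A \emph{gauge} is a non-decreasing function $\omega:[0,\infty)\to[1,\infty)$ such that $\omega(2t+1)/\omega(t)$ is bounded. A map $g$ between compact metric spaces is \emph{$\omega$-Lipschitz} if, for some constant $C$,
$$
|g(x)-g(y)|\le C\,|x-y|\;\omega\Big(\log^+\frac1{|x-y|}\Big)\qquad(x\ne y).
$$
Two spaces are \emph{$\omega$-equivalent} if there is a bijection between them which is $\omega$-Lipschitz together with its inverse. A constant gauge gives Lipschitz equivalence.

The paper has two parts. We first show that a homeomorphism of small distortion exists as soon as balls can be split accurately in prescribed proportions (Sections 2 and 3), and we obtain such splittings by Diophantine approximation (Section 4). We then show that a homeomorphism of smaller distortion must scale the measure exactly over many consecutive levels (Section 5). This gives the lower bounds (Sections 6 and 7). Section 8 treats the endpoint for homogeneous sets. The results are stated in the next four subsections.

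\subsection{The distortion exponent}
Define
$$
\alpha(E,F)=\inf\{a\ge0:\ E\text{ and }F\text{ are }(1+t)^a\text{-equivalent}\}.
$$
Put $D(E)=[\Q(p):\Q]$. The \emph{rank} of $E$ is the rank of the multiplicative group generated by its weights. The ratios of $E$ are \emph{commensurable} if the rank is $1$. In that case $D(E)$ is finite. Our main result is the following dichotomy.

\begin{theorem}\label{thm-exp}
Suppose that the ratios of $E$ are commensurable, and so are those of $F$. Then either $E$ and $F$ are Lipschitz equivalent, or
$$
\alpha(E,F)=\frac1{s\,\min\{D(E),D(F)\}}.
$$
\end{theorem}

For example, let $E$ be the middle-third Cantor set and let $F$ have three equal ratios. Then $\alpha(E,F)=\log3/\log2$.

For a second example take the ratios $(\frac12,\frac14)$ and $(\frac18,\frac18,\frac18,\frac18,\frac1{64})$. G\'asp\'ar \cite{Ga} observed that these sets are Lipschitz images of each other but are not Lipschitz equivalent. Both fields are $\Q(\sqrt5)$, so $\alpha(E,F)=1/(2s)$.

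\subsection{Generic weights}
The \emph{length} of an integer polynomial is the sum of the absolute values of its coefficients. The polynomial has \emph{size at most $t$} if its degree is at most $t$ and its length is at most $e^t$. A point $\xi\in\R^n$ has \emph{type at most $\tau$} if there is $C$ such that
$$
f(\xi)=0\quad\text{or}\quad|f(\xi)|\ge\exp(-Ct^\tau)
$$
for every $t\ge1$ and every integer polynomial $f$ of size at most $t$.

We call a probability vector $(q_1,\dots,q_m)$ \emph{generic} if $q_1,\dots,q_{m-1}$ are algebraically independent and $(q_1,\dots,q_{m-1})$ has type at most $m$. Mikhailov \cite{Mi} proved that Lebesgue almost every point of $\R^n$ has type at most $n+1$. Hence almost every probability vector is generic. Put
$$
\omega_{\kappa,\tau}(t)=\exp\big(\kappa\,(\log(1+t))^{1/\tau}\big).
$$

\begin{theorem}\label{thm-gen}
Suppose that $F$ has $m$ branches and generic weights.

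{\rm (i)} If $E$ is any dust-like set of dimension $s$ which is not Lipschitz equivalent to $F$, then $E$ and $F$ are not $\omega_{\kappa,m}$-equivalent for small $\kappa>0$.

{\rm (ii)} If $E$ has generic weights and at least $m$ branches, then $E$ and $F$ are $\omega_{\kappa,m}$-equivalent for large $\kappa$.
\end{theorem}

Almost every pair of sets with $m$ branches has different fields, so both parts apply to it.

\subsection{Rigidity for algebraic weights}
Let $G$ be the multiplicative group generated by all the $p_i$ and $q_j$, and let
$$
V_p=\Big\{\theta\in\operatorname{Hom}(G,\R_{>0}):\ \sum_i\theta(p_i)=1\Big\}.
$$
Define $V_q$ in the same way. The next theorem needs neither commensurability nor coplanarity.

\begin{theorem}\label{thm-alg}
Suppose that all the weights of $E$ and $F$ are algebraic, and let $d$ be the larger of the two ranks.

{\rm (i)} $\alpha(E,F)\le1/(s\min\{D(E),D(F)\})$.

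{\rm (ii)} If $\Z[p]\ne\Z[q]$ or $V_p\ne V_q$, then $\alpha(E,F)>0$.

{\rm (iii)} There is $\kappa>0$ such that, if $E$ and $F$ are $\omega_{\kappa,d}$-equivalent, then they are Lipschitz equivalent.
\end{theorem}

\subsection{When dimension is the only invariant}
A compact metric space with more than one point is \emph{Ahlfors $s$-regular} if it carries a probability measure giving mass comparable to $r^s$ to all balls of radius $r$ at most its diameter. It is \emph{uniformly disconnected} if its metric is comparable to an ultrametric (see \cite[Proposition 15.7]{DS}). Dust-like sets have both properties.

\begin{theorem}\label{thm-series}
Let $E$ have $a$ equal ratios and let $F$ have $b$ equal ratios, where $\log a/\log b\notin\Q$. For a gauge $\omega$ the following are equivalent.

{\rm (i)} $\sum_{n\ge1}\omega(n)^{-s}<\infty$.

{\rm (ii)} Any two compact, Ahlfors $s$-regular, uniformly disconnected spaces are $\omega$-equivalent.

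{\rm (iii)} There is an $\omega$-Lipschitz surjection from $F$ onto $E$.
\end{theorem}

In particular $\alpha\le1/s$ for every pair of dust-like sets of dimension $s$. That (iii) fails for a constant gauge is due to Balka and Keleti \cite{BK}.

\subsection{Relation to the Falconer--Marsh problem}
In logarithmic coordinates, $V_p$ is the level set $Z(t)=1$ of the partition function of \cite{FRZ}. In the coplanar case the formula proved there recovers the directional growth function from this set. Theorem \ref{thm-alg} shows that, for algebraic weights, this invariant survives a small power of $\log(1/r)$ and is destroyed by a large one.

We do not settle the Falconer--Marsh problem for arbitrary ratios. Nor do we determine $\alpha(E,F)$ exactly for algebraic weights of higher rank.

Several ideas in the lower bounds have qualitative predecessors. Comparing the masses of a cylinder and its image, and choosing an extremal cylinder, go back to Cooper and Pignataro \cite{CP}, Falconer and Marsh \cite{FM}, and Xi and Ruan \cite{XR}. Rebuilding a map from finitely many patterns underlies the criterion of Xi \cite{Xi10}. We use the following two theorems on dust-like sets of equal dimension.

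\smallskip
\noindent{\bf Theorem A} (Xi and Xiong \cite[Theorem 1.1]{XX}). {\it Let the weights of $E$ and $F$ generate cyclic groups with generators $x,y\in(0,1)$. Then $E$ and $F$ are Lipschitz equivalent if and only if $\log x/\log y\in\Q$ and $\Z[x]=\Z[y]$.}

\smallskip
\noindent{\bf Theorem B} (Deng, Wen, Xiong and Xi \cite{DWXX}). {\it If $E$ has a bi-Lipschitz embedding into $F$, then $E$ and $F$ are Lipschitz equivalent.}

\section{\textbf{Cells and fat splittings}}

A \emph{measured tree} is a Cantor set $X$ with a probability measure $\mu$ and a rooted tree of clopen sets, called \emph{cells}, such that:
\begin{itemize}
\item the root is $X$, and the cells separate points;
\item each cell $B$ is partitioned by its children, of which there are at least two;
\item each child of $B$ has mass at least $c\mu(B)$, for a constant $c\in(0,\frac12]$.
\end{itemize}
For $x\ne y$ let $d(x,y)$ be the mass of the smallest cell containing both points.

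A dust-like set is a measured tree. Its cells are the cylinders $[\bw]$, $\bw=i_1\dots i_n$, with masses $p_\bw=p_{i_1}\cdots p_{i_n}$. A compact Ahlfors $s$-regular ultrametric space is also a measured tree, with the balls as cells. Indeed, a ball of diameter $r$ splits into at least two open balls of radius $r$, and it and they have masses comparable to $r^s$. In both cases
\begin{equation}\label{eq-d}
d(x,y)\asymp|x-y|^s.
\end{equation}

For a cell $B$ and $0<r\le\mu(B)$, let $\Pi(B,r)$ be the family of maximal cells in $B$ of mass at most $r$. They partition $B$, and their masses lie in $(cr,r]$.

A set has \emph{mesh at least $r$} if it is a union of cells of mass at least $r$. A clopen set $U$ is \emph{$T$-fat in $B$} if every cell $Q\subset B$ which meets $U$ contains a cell $Q'\subset U$ with $\mu(Q')\ge\mu(Q)/T$.

We say that $X$ has \emph{property $\SP(T,M,\delta)$} if, for every cell $B$ and every $\lambda\in[\frac13,\frac23]$, we can colour $B$ red and blue so that both colour classes are $T$-fat in $B$, both have mesh at least $\mu(B)/M$, and
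$$
|\mu(\text{red})-\lambda\mu(B)|\le\delta\mu(B).
$$
The property persists when any parameter is increased.

\begin{lemma}\label{lem-step}
Let $B$ be a cell and $\lambda\in[\frac13,\frac23]$. Let $B_0,B_1$ be distinct cells of $\Pi(B,\mu(B)/10)$, and let $0\le\beta\le\mu(B_0)$. The cells of $\Pi(B,c\mu(B)/30)$ outside $B_0\cup B_1$ can be coloured, using both colours, so that
$$
\lambda\mu(B)-\beta-\mu(\text{\rm red})\in\big[\tfrac13\mu(B_1),\tfrac23\mu(B_1)\big].
$$
\end{lemma}

\begin{proof}
With no red cell the left side exceeds $\mu(B_1)$. With all cells red it is negative. Turning one cell red lowers it by at most $c\mu(B)/30\le\mu(B_1)/3$.
\end{proof}

\begin{lemma}\label{lem-univ}
Every measured tree has property $\SP\big(300c^{-3},M,30c^{-2}/M\big)$ for all $M\ge1$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem-step} with $\beta=0$, and colour $B_0$ blue. The missing red mass is a proportion in $[\frac13,\frac23]$ of $B_1$, so we may repeat the step inside $B_1$. This gives cells $B=B^{0}\supset B^{1}\supset\cdots$. Stop at the first $J$ with $\mu(B^J)\le30c^{-2}\mu(B)/M$, and colour $B^J$ blue. The error is at most $\mu(B^J)$. Every cell created at step $j<J$ has mass at least $c^2\mu(B^j)/30\ge\mu(B)/M$.

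Let $Q\subset B$ be a cell meeting both colours, and let $j<J$ be the largest index with $Q\subset B^j$. Then $Q$ is a union of monochromatic cells created at step $j$ and possibly of $B^{j+1}$. The latter is monochromatic, or contains cells of both colours of mass at least $c^2\mu(B^{j+1})/30$. So $Q$ contains cells of both colours of mass at least $c^3\mu(B^j)/300$.
\end{proof}

\section{\textbf{Construction of homeomorphisms}}

\begin{pro}\label{pro-match}
Let $X$ and $Y$ be compact metric spaces which are measured trees satisfying \eqref{eq-d}. Suppose that both have property $\SP(T_n,M_n,\delta_n)$ for every $n\ge0$, where $T_n,M_n\ge1$ are non-decreasing and $\sum\delta_n<\infty$. If $\omega$ is a gauge with
$$
T_n^{16}M_n=O(\omega(n)^s),
$$
then $X$ and $Y$ are $\omega$-equivalent.
\end{pro}

It matters that $M_n$ appears to the first power. Fatness is what makes this possible: it prevents the fine structure of one splitting from producing very small pieces in later splittings.

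\begin{proof}
We write $\mu$, $d$ and $c$ for the data of both spaces. After enlarging $T_n$ and shifting the index, we may assume that $T_n\ge6/c$ and $\sum\delta_n\le1/4$.

At stage $n$ we shall have finite clopen partitions of $X$ and $Y$, with their pieces matched in pairs $(U,V)$. The first piece $U$ lies in $X$ for even $n$ and in $Y$ for odd $n$. Writing $\beta=\mu(U)$, we require:
\begin{itemize}
\item[(a)] $U$ lies in a cell $B$ with $\mu(B)\le e^{-n}$, and $U$ is $T_n$-fat in $B$;
\item[(b)] $V$ lies in a cell $B'$ with $\mu(B')\le\min\{T_n^7\beta,e^{1-n}\}$, and $V$ is $T_n$-fat in every cell of mass at most $T_n^{-4}\beta$;
\item[(c)] $U$ and $V$ have mesh at least $\beta/(T_n^5M_n)$;
\item[(d)] $|\log(\mu(V)/\mu(U))|\le2\sum_{i<n}\delta_i$.
\end{itemize}
Stage $0$ consists of the pair $(X,Y)$. Take a pair of stage $n$, and drop the index from $T_n,M_n,\delta_n$. By (a), $\mu(B)\le T\beta$. By (d), $\beta/2\le\mu(V)\le2\beta$.

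\medskip
\textit{Splitting $V$.} Let $B_1,\dots,B_J$ be the cells of $\Pi(B',T^{-4}\beta)$ which meet $V$. Put
$$
V_j=V\cap B_j,\qquad\beta_j=\mu(V_j),\qquad u_j=\beta_j\beta/\mu(V).
$$
By (b),
\begin{equation}\label{eq-betaj}
6T^{-6}\beta\le\beta_j\le T^{-4}\beta.
\end{equation}
Hence $u_j\ge3T^{-6}\beta$. Since $\sum u_j=\beta$, we get $J\le T^6$.

\medskip
\textit{Splitting $U$.} By (a), $U$ contains a cell $B''$ of mass at least $\beta/T$. The family $\Pi(B'',T^{-7}\beta)$ has at least $T^6$ members. Choose distinct members $A_1,\dots,A_{J-1}$.

Call a non-empty set $U\cap Q$ a \emph{chunk} if $Q\in\Pi(B,T^{-8}\beta)$ is not contained in any $A_i$. The chunks and the $A_i$ partition $U$. For all $i$ and $j$, a chunk has mass at most $\mu(A_i)/3$, and $\mu(A_i)\le u_j/3$.

List the chunks in some order. For each $j<J$ choose an initial segment of the list, of total mass $S_j$, such that
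$$
\tau_j:=\sum_{i\le j}u_i-\sum_{i<j}\mu(A_i)-S_j\in\big[\tfrac13\mu(A_j),\tfrac23\mu(A_j)\big].
$$
This is possible because the expression is at least $\mu(A_j)$ for the empty segment and is negative for the whole list. The segments increase with $j$, since
$$
S_{j+1}-S_j=u_{j+1}-\mu(A_j)+\tau_j-\tau_{j+1}>0.
$$
Use $\SP(T,M,\delta)$ to split $A_j$ into $A_j^-$ and $A_j^+$ with $|\mu(A_j^-)-\tau_j|\le\delta\mu(A_j)$.

Let $U_j$ consist of $A_{j-1}^+$, $A_j^-$, and the chunks of the $j$-th segment which are not in the $(j-1)$-th. Here $A_0^+=A_J^-=\emptyset$, the $0$-th segment is empty, and the $J$-th is the whole list. The mass of $U_1\cup\dots\cup U_j$ differs from $u_1+\dots+u_j$ by at most $\delta T^{-7}\beta$. Therefore
\begin{equation}\label{eq-err}
|\mu(U_j)-u_j|\le\delta u_j.
\end{equation}

\medskip
\textit{The new pairs.} The pairs of stage $n+1$ are the $(V_j,U_j)$. Condition (a) holds with the cell $B_j$, and (d) follows from \eqref{eq-err}.

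For (b), we have $U_j\subset B$ and $\mu(B)\le T\beta\le T^7\beta_j$. Let $Q$ be a cell which meets $U_j$ and has mass at most $T_{n+1}^{-4}\beta_j\le T^{-8}\beta$. Either $Q$ lies in some $A_i$ and $U_j\cap Q=A_i^\pm\cap Q$, or else $U_j\cap Q=U\cap Q$. In both cases $U_j$ is $T$-fat in $Q$.

For (c), both $U_j$ and $V_j$ have mesh at least $T^{-9}\beta/M$. By \eqref{eq-betaj} this is at least $\beta_j/(T^5M)$.

\medskip
\textit{The limit map.} The partitions are nested, the matchings respect inclusion, and the diameters tend to $0$. They therefore define a homeomorphism between $X$ and $Y$.

Take two distinct points and their partners in the other space. Let $(U,V)$, of stage $n$, be the last pair containing them. The two points in $U$ lie in different sets $U_j$, so their $d$-distance is in $[T^{-9}\beta/M,\,T\beta]$. The two points in $V$ lie in different cells $B_j$, so their $d$-distance is in $[T^{-5}\beta,\,T^7\beta]$. Thus the two distances differ by a factor of at most $T_n^{16}M_n$. Both are at most $e^{1-n}$. The conclusion follows from \eqref{eq-d} and the doubling property of $\omega$.
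\end{proof}

\section{\textbf{Splittings with arithmetic precision}}

In a self-similar set we can improve on Lemma \ref{lem-univ} by exchanging cylinders whose masses nearly cancel.

\begin{lemma}\label{lem-poly}
For every $\varepsilon>0$ there is $C=C(p,\varepsilon)$ with the following property. Let $A\ge2$ and $t\ge1$ be integers. Suppose that every point of $[-1,1]$ is within $\eta$ of some $f(p)$, where $f$ is an integer polynomial of degree at most $t$ and length at most $A$. Then $E$ has property
$$
\SP\big(C^t,\;C^tA^{1+\varepsilon},\;\eta/A\big).
$$
\end{lemma}

\begin{proof}
Let $H=-\sum p_i\log p_i$. Consider the words of length $L$ with fixed letter counts $Lp_i+O(1)$. By Stirling's formula there are $e^{LH+o(L)}$ of them, and they have a common mass $\sigma_0=e^{-LH+O(1)}$. Fix a large $L$. We can then choose two such words $\mathbf a,\mathbf b$ and a set $\mathcal W$ of $w\ge2$ further ones, with $\sigma_0\ge w^{-1-\varepsilon}$. Let $j$ be the least integer with $w^j\ge2A$, and put $\sigma=\sigma_0^j$. Then
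$$
(2wA)^{-1-\varepsilon}\le\sigma\le1/(2A).
$$

Given a cylinder $B$ and $\lambda\in[\frac13,\frac23]$, choose $B_0=[\bu]$ and $B_1$ as in Lemma \ref{lem-step}. Call the cylinders $[\bu\bv]$ with $\bv\in\mathcal W^j$ \emph{free}. Colour $A$ of them blue and the others red. Colour $[\bu\bv\mathbf a]$ red for every $\bv\in\mathcal W^i$ with $0\le i<j$. Colour the rest of $B_0$ blue; this includes the corresponding cylinders $[\bu\bv\mathbf b]$.

Apply Lemma \ref{lem-step} with $\beta$ the red mass in $B_0$. Then apply Lemma \ref{lem-univ} in $B_1$, with $M$ a large constant multiple of $1/\sigma$. The resulting colouring of $B$ satisfies
$$
\lambda\mu(B)-\mu(\text{red})=z\sigma\mu(B_0),\qquad|z|\le1.
$$
Choose $f$ with $|f(p)-z|\le\eta$, and write $f(p)$ as a sum of at most $A$ terms $\pm p_\bw$ with $|\bw|\le t$. Assign to the terms distinct free cylinders $[\bu\bv]$, blue for the positive terms and red for the negative ones. Reverse the colour of each $[\bu\bv\bw]$. The error is now at most $\eta\sigma\mu(B_0)\le\eta\mu(B)/A$. The mesh is at least a constant multiple of $c^t\sigma\mu(B)$.

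It remains to check fatness. A cylinder inside a free cylinder is a union of monochromatic cylinders at most $t$ levels further down. Any other cylinder in $B_0$ which meets both colours is a union of cylinders at most $L$ levels further down, each of which is monochromatic, or free, or of the form $[\bu\bv]$ with $\bv\in\mathcal W^i$ and $i<j$. One of the last kind contains both $[\bu\bv\mathbf a]$ and $[\bu\bv\mathbf b]$. So both colours are $c^{-2L-t}$-fat in $B_0$.

They are $300c^{-3}$-fat in $B_1$. Every remaining cylinder which meets both colours is a union of some of $B_0$, $B_1$ and the monochromatic cells of Lemma \ref{lem-step}. All of these have mass at least $c^2\mu(B)/30$, so the fatness constant grows by a factor of at most $30c^{-2}$.
\end{proof}

We recall Liouville's inequality (see \cite[Chapter 1]{BG}). If the coordinates of $\xi\in\R^n$ generate a number field of degree $D$, there is $C$ such that every integer polynomial $f$ of degree at most $t\ge1$ and length at most $A$ satisfies
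\begin{equation}\label{eq-Liou}
f(\xi)=0\quad\text{or}\quad|f(\xi)|\ge C^{-t}A^{1-D}.
\end{equation}
In particular, algebraic points have type at most $1$.

\medskip
\noindent\textbf{Proof of Theorem \ref{thm-alg}(i).} Put $D=D(E)$, and fix a basis of $\Q(p)$ made of monomials in $p$. We claim that the hypothesis of Lemma \ref{lem-poly} holds with $t$ fixed and $\eta=O(A^{1-D})$. For $D=1$ take $f=0$.

Let $D\ge2$. For each $j\ge0$, the pigeonhole principle gives a non-zero integer combination $\xi_j$ of the basis, with coefficients bounded by $2^j$ and $|\xi_j|=O(2^{-j(D-1)})$. By \eqref{eq-Liou}, $|\xi_j|\asymp2^{-j(D-1)}$. From any $z\in[-1,1]$ we can subtract bounded integer multiples of $\xi_0,\dots,\xi_j$ in turn, leaving a remainder of at most $|\xi_j|$. The total length is $O(2^j)$, which proves the claim.

The same applies to $F$. Now let $D$ be the smaller degree, and take $A=\lceil(n+2)^{(1+\varepsilon)/D}\rceil$. Both sets have property $\SP(T_n,M_n,\delta_n)$ with
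$$
T_n=C,\qquad M_n=C(n+2)^{(1+\varepsilon)^2/D},\qquad\delta_n=C(n+2)^{-1-\varepsilon}.
$$
Proposition \ref{pro-match} gives $\alpha(E,F)\le(1+\varepsilon)^2/(sD)$. $\Box$

\medskip
\noindent\textbf{Proof of Theorem \ref{thm-gen}(ii).} Consider the integer polynomials in $q_1,\dots,q_{m-1}$ of degree at most $t$ with coefficients in $[0,e^t]$. The logarithm of their number is at least a constant multiple of $t^m$, and their values lie in $[0,(t+1)^me^t]$. By the pigeonhole principle and genericity, for all integers $t\ge t_0$ there is a polynomial $f_t$ of size $O(t)$ with
$$
c_1t^m\le-\log|f_t(q)|\le c_2t^m,
$$
where $c_1,c_2>0$ are constants.

Given $\lambda\ge c_2t_0^m$, take the largest $t$ with $c_2t^m\le\lambda$. Then $-\log|f_t(q)|$ lies between $c_3\lambda$ and $\lambda$, with $c_3>0$ constant. Subtract it from $\lambda$, and repeat until the remainder is less than $c_2t_0^m$. The remainders decrease geometrically, and sizes are subadditive under products. Hence for every $\lambda\ge0$ we obtain a polynomial $g_\lambda$ of size $O(1+\lambda^{1/m})$ with $|g_\lambda(q)|\asymp e^{-\lambda}$.

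Subtracting bounded integer multiples of $g_0(q),\dots,g_N(q)$ in turn, we approximate any point of $[-1,1]$ within $O(e^{-N})$ by a polynomial of size $O(N^{1/m})$. The same holds for $p$, since $E$ has at least $m$ branches. Take $N=\lceil2\log(n+2)\rceil$. Lemma \ref{lem-poly} gives both sets property $\SP(T_n,M_n,\delta_n)$ with
$$
T_n=M_n=\exp\big(C(\log(n+2))^{1/m}\big),\qquad\delta_n=C(n+2)^{-2}.
$$
Apply Proposition \ref{pro-match}. $\Box$

\section{\textbf{Flat cylinders}}

Let $h:E\to F$ be an $\omega$-equivalence. We write $\mu$ for the natural measures of both sets, and $c$ for the least of all their weights. If $B$ is a cylinder of $E$ or of $F$, then $B^*$ denotes its image under $h$ or $h^{-1}$.

\begin{lemma}\label{lem-control}
There is $k_0\ge1$ with the following property. Let $n\ge1$ and
\begin{equation}\label{eq-k}
k=s\log\omega(n)+k_0.
\end{equation}
If a cylinder $B$ has mass $\beta\ge c^n$, then $B^*$ lies in a cylinder of mass at most $e^k\beta$. Moreover, every cylinder of mass at most $e^{-k}\beta$ which meets $B^*$ is contained in $B^*$.
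\end{lemma}

\begin{proof}
The doubling property gives
\begin{equation}\label{eq-doub}
\omega(t+u)\le C(1+u)^C\omega(t)\qquad(t,u\ge0).
\end{equation}
Let $e^{-t}$ and $e^{-t'}$ be the $d$-distances of two points and of their images. Then $t'\ge t-s\log\omega(t)-O(1)$, and the same holds with $t$ and $t'$ exchanged. By \eqref{eq-doub}, $1+t\asymp1+t'$. Hence
$$
|t-t'|\le s\log\omega(t)+O(1).
$$
For two points of $B$ we have $e^{-t}\le\beta$, so $e^{-t'}=O(\beta\,\omega(n)^s)$ by \eqref{eq-doub}. If exactly one of the points is in $B$, then $e^{-t}>\beta$, so $e^{-t'}$ is at least a constant multiple of $\beta\,\omega(n)^{-s}$.
\end{proof}

From now on $n$ and $k$ are related by \eqref{eq-k}. The dependence on $h$ and $\omega$ is contained in $k$: all constants in the rest of this section depend only on $p$ and $q$.

For a word $\bu$ of $E$ with $|\bu|\le n$, put
$$
\rho(\bu)=\mu(h[\bu])/p_\bu,
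$$
and let $[\bu^\#]$ be the smallest cylinder containing $h[\bu]$. By Lemma \ref{lem-control}, $h[\bu]$ is a union of cylinders of $\Pi(F,e^{-k}p_\bu)$. Therefore $\rho(\bu)\ge ce^{-k}$, and
\begin{equation}\label{eq-v}
\mu(h[\bu])=q_{\bu^\#}\,v_\bu(q),
\end{equation}
where $v_\bu$ is a polynomial of size $O(k)$ with one monomial for each of these cylinders. Also, if $|\bu\bw|\le n$, then $(\bu\bw)^\#$ extends $\bu^\#$ by $O(k+|\bw|)$ letters.

Let $R\ge1$ be an integer. We call $\bu$ \emph{$(R,\delta)$-flat} if $|\bu|+R\le n$ and
$$
\rho(\bu\bw)\ge(1-\delta)\rho(\bu)\quad\text{whenever }|\bw|\le R.
$$
Since $\rho(\bu)$ is the weighted average of $\rho(\bu\bw)$ over the words $\bw$ of a given length, flatness implies
\begin{equation}\label{eq-two}
\rho(\bu\bw)\le(1+\delta/p_\bw)\rho(\bu)\quad\text{whenever }|\bw|\le R.
\end{equation}
In particular, $\rho$ is constant for $R$ levels below an $(R,0)$-flat word.

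\begin{lemma}\label{lem-flat}
There is $C_1$ such that, if $0<\delta<1$ and $n\ge C_1Rk/\delta$, then some word $\bu$ with $\rho(\bu)\le1$ is $(R,\delta)$-flat.
\end{lemma}

\begin{proof}
Start from the empty word, where $\rho=1$. Whenever possible, append at most $R$ letters so that $\rho$ is multiplied by less than $1-\delta$. Since $\rho\ge ce^{-k}$ up to length $n$, the process stops after $O(k/\delta)$ steps.
\end{proof}

\begin{lemma}\label{lem-exact}
If $(p,q)$ has type at most $\tau$, there is $C_2$ such that every $(R,\exp(-C_2k^\tau))$-flat word is $(R,0)$-flat.
\end{lemma}

\begin{proof}
Let $\bu$ be $(R,\delta)$-flat. Suppose that $\bv=\bu\bw$, $|\bw|<R$ and $\rho(\bv)=\rho(\bu)$. Then $\bv$ is $(1,\delta)$-flat. By \eqref{eq-two}, the number
$$
\frac{\mu(h[\bv i])-p_i\,\mu(h[\bv])}{q_{\bv^\#}}
$$
has absolute value at most $\delta$. By \eqref{eq-v} it is the value at $(p,q)$ of an integer polynomial of size $O(k)$. So it vanishes when $\delta=\exp(-C_2k^\tau)$ with $C_2$ large. Thus $\rho(\bv i)=\rho(\bu)$, and we conclude by induction.
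\end{proof}

The next two lemmas draw consequences from exact flatness. For a cylinder $B$ of mass $\beta\ge c^n$, partition the other set into its maximal cylinders of mass at most $ce^{-2k}\beta$. Those contained in $B^*$ are the \emph{successors} of $B$. They partition $B^*$, and each successor $B'$ satisfies
\begin{equation}\label{eq-succ}
c^2e^{-3k}\le\mu(B')/\mu(B^*)\le e^{-k}.
\end{equation}
Starting from $[\bu]$ and taking successors $j$ times, we reach cylinders of mass at least $(c^2e^{-2k})^jp_\bu$. Those in $E$ lie $O(jk)$ levels below $\bu$.

\begin{lemma}\label{lem-inv}
Suppose that all the weights are algebraic. There is $C_3$ such that, if some word is $(R,0)$-flat with $R\ge C_3k$, then $\Z[p]=\Z[q]$ and $V_p=V_q$.
\end{lemma}

\begin{proof}
Let $\bu$ be the flat word. Take a successor $B$ of $[\bu]$, and write $B^*$ as the union of the successors $[\bu\bw]$ of $B$. The image of the union of the cylinders $[\bu\bw i]$ is a clopen subset of $B$. By flatness its mass is $p_i\mu(B)$. Hence $p_i\in\Z[q]$.

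Likewise, let $[\bv]$ run over the successors of $[\bu]$. The preimage of the union of the $[\bv j]$ is a union of cylinders $O(k)$ levels below $\bu$. Its mass is therefore $q_jp_\bu$, and $q_j\in\Z[p]$.

Suppose now that $V_p\ne V_q$. For each $\theta\in\operatorname{Hom}(G,\R_{>0})$, the family of homomorphisms $g\mapsto\theta(g)g^t$, $t\in\R$, meets each of $V_p$ and $V_q$ exactly once. So neither set contains the other. Fix $\theta\in V_q\setminus V_p$, and put $\Lambda=\sum\theta(p_i)\ne1$.

Let $|\bw|=R$. By flatness and \eqref{eq-v},
$$
g:=\frac{q_{(\bu\bw)^\#}}{q_{\bu^\#}\,p_\bw}=\frac{v_\bu(q)}{v_{\bu\bw}(q)}.
$$
The first expression shows that $g\in G$. The second shows that the logarithmic Weil height of $g$ is $O(k)$. By the $S$-unit theorem (see \cite[Chapter 1]{BG}), the height on $G$ is the restriction of a norm on $G\otimes\R$. Hence $\theta(g)=e^{O(k)}$.

Let $\mu_\theta$ be the self-similar probability measure on $F$ with weights $\theta(q_j)$. For $|\bv|\le n$, the set $h[\bv]$ lies in $[\bv^\#]$ and contains a cylinder $O(k)$ levels below it. So $\mu_\theta(h[\bv])=\theta(q_{\bv^\#})e^{O(k)}$. It follows that
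$$
\mu_\theta(h[\bu\bw])=\theta(p_\bw)\,e^{O(k)}\,\mu_\theta(h[\bu]).
$$
Summing over $\bw$ gives $\Lambda^R=e^{O(k)}$. This is impossible for $C_3$ large.
\end{proof}

\begin{lemma}\label{lem-pump}
Let $E$ and $F$ have rank at most $d$. There is $C_4$ such that, if some word is $(R,0)$-flat with $R\ge\exp(C_4k^d)$, then $E$ and $F$ are Lipschitz equivalent.
\end{lemma}

\begin{proof}
The \emph{pattern} of a cylinder $B$ records whether $B$ lies in $E$ or in $F$, together with the multiset of ratios $\mu(B')/\mu(B^*)$ over its successors $B'$.

We first count patterns. Let $\widehat B$ be the smallest cylinder containing $B^*$. The multiset is determined by the numbers $\mu(B')/\mu(\widehat B)$. These are monomials of degree $O(k)$ in the weights of one set. Their logarithms lie in one of $O(k)$ fixed intervals of bounded length. A lattice of rank at most $d$ has $O(k^{d-1})$ points of norm $O(k)$ in a slab of bounded width, and each value occurs at most $e^{O(k)}$ times. So the number of patterns is at most $J=\exp(O(k^d))$.

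Let $\bu$ be the flat word. For $C_4$ large, the first $J+2$ generations of successors of $[\bu]$ are defined, and those in $E$ lie at most $R$ levels below $\bu$. For some $j\le J$, generation $j+1$ shows no new pattern. Let $\mathcal S$ be the set of patterns seen up to generation $j$. For each of them fix a representative cylinder from these generations. The successors of a representative again have patterns in $\mathcal S$.

For the rest of the proof, multiply the measure on $E$ by $\rho(\bu)$. Then $\mu(B^*)=\mu(B)$ for the representatives and their successors.

Call $(A,A')$ a \emph{matched pair} if $A$ is a cylinder of one set, $A'$ is a finite disjoint union of specified cylinders $A_1,\dots,A_l$ of the other, $\mu(A)=\mu(A')$, and the side of $A$ together with the ratios $\mu(A_i)/\mu(A')$ is a pattern in $\mathcal S$.

Let $B$ be the representative of this pattern. Number its successors so that $\mu(B_i)/\mu(B^*)=\mu(A_i)/\mu(A')$. Let $\phi:B\to A$ be the change of prefix. The sets $A_i'=\phi(B_i^*)$ partition $A$, and
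$$
\mu(A_i')=\mu(A)\frac{\mu(B_i^*)}{\mu(B)}=\mu(A')\frac{\mu(B_i)}{\mu(B^*)}=\mu(A_i).
$$
Decompose $A_i'$ into the $\phi$-images of the successors of $B_i$. Then $(A_i,A_i')$ is a matched pair.

Start from $([\bu],h[\bu])$ and repeat this subdivision indefinitely. By \eqref{eq-succ} the masses decrease geometrically, and each $A'$ lies in the cylinder of the preceding pair. We obtain a homeomorphism from $[\bu]$ onto $h[\bu]$.

Put $\varepsilon=c^2e^{-3k}$. Consider two points, and their partners, which are separated when a pair $(A,A')$ other than the first is subdivided. The $d$-distance in $A$ lies in $[\varepsilon^2\mu(A),\mu(A)]$. The $d$-distance in $A'$ lies in $[\varepsilon\mu(A),\mu(A)/\varepsilon]$. For the first pair both distances are bounded above and below. So the homeomorphism is bi-Lipschitz. Since $[\bu]$ is similar to $E$, Theorem B applies.
\end{proof}

\section{\textbf{Rigidity (I): Proofs of Theorems \ref{thm-gen} and \ref{thm-alg}}}

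\begin{pro}\label{pro-rigid}
Suppose that $(p,q)$ has type at most $\tau$ and that both ranks are at most $\tau$. Then there is $\kappa>0$ such that $\omega_{\kappa,\tau}$-equivalence of $E$ and $F$ implies their Lipschitz equivalence.
\end{pro}

\begin{proof}
For large $n$, \eqref{eq-k} gives $k^\tau\le(2s\kappa)^\tau\log n$. Take $R=\lceil\exp(C_4k^\tau)\rceil$ and $\delta=\exp(-C_2k^\tau)$. If $\kappa$ is small, then $C_1Rk/\delta\le n$ for large $n$. Apply Lemmas \ref{lem-flat}, \ref{lem-exact} and \ref{lem-pump}.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm-alg}(ii) and (iii).} Part (iii) is Proposition \ref{pro-rigid} with $\tau=d$.

For (ii), let $C_2$ be the constant of Lemma \ref{lem-exact} for $\tau=1$. Suppose that $E$ and $F$ are $(1+t)^a$-equivalent with $saC_2<1$. Take $R=\lceil C_3k\rceil$ and $\delta=e^{-C_2k}$. Then $C_1Rk/\delta\le n$ for large $n$. Lemmas \ref{lem-flat}, \ref{lem-exact} and \ref{lem-inv} give $\Z[p]=\Z[q]$ and $V_p=V_q$. So if either equality fails, then $\alpha(E,F)\ge1/(sC_2)$. $\Box$

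\medskip
\noindent\textbf{Proof of Theorem \ref{thm-gen}(i).} Substituting $q_m=1-q_1-\dots-q_{m-1}$ changes sizes by a bounded factor. So $q$ has type at most $m$. Suppose that $E$ and $F$ are $\omega_{\kappa,m}$-equivalent with $\kappa>0$ small. We first show that each $p_i$ belongs to the group generated by $q_1,\dots,q_m$.

Put
$$
R=\lceil C_5k\rceil,\qquad\eta=\exp(-C_6k^m),\qquad\delta=c^R\eta,
$$
where $C_5$ and $C_6$ are large constants depending on $p$ and $q$. For $\kappa$ small and $n$ large, Lemma \ref{lem-flat} gives an $(R,\delta)$-flat word $\bu$. Let $f_l=\mu(h[\bu i^l])$, where $i^l$ is the letter $i$ repeated $l$ times. By flatness and \eqref{eq-two},
$$
|f_l/(f_0p_i^l)-1|\le\eta\qquad(0\le l\le R).
$$
Hence, for $0<l<R$,
$$
\frac{f_{l-1}f_{l+1}-f_l^2}{\big(q_{(\bu i^{l-1})^\#}\big)^2}=O(\eta).
$$
The left side is the value at $q$ of an integer polynomial of size $O(k)$. It therefore vanishes if $C_6$ is large. Thus $f_l=f_0\xi^l$, where $\xi=f_1/f_0\in\Q(q)$ and $|\xi-p_i|\le\eta$. In particular,
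$$
\xi^R=\frac{q_{(\bu i^R)^\#}}{q_{\bu^\#}}\cdot\frac{v_{\bu i^R}(q)}{v_\bu(q)}.
$$

The ring $\Z[q_1,\dots,q_{m-1}]$ has unique factorization, and $q_1,\dots,q_m$ are non-associate primes in it. A non-zero polynomial of size at most $t$ has order at most $2t$ at every prime. So the second fraction has order $O(k)$ at every prime. The first fraction is a monomial of degree $O(R+k)$.

If $C_5$ is large, it follows that $\xi$ has order $0$ at every prime other than the $q_j$, and bounded order at each $q_j$. As $\xi>0$, it belongs to a finite set of Laurent monomials in $q$ which does not depend on $n$. Letting $n\to\infty$, we find that $p_i$ belongs to this set.

Consequently both ranks are at most $m$. Clearing denominators shows that $(p,q)$ has type at most $m$. By Proposition \ref{pro-rigid}, $E$ and $F$ are Lipschitz equivalent if $\kappa$ is small enough. $\Box$

\section{\textbf{Rigidity (II): Proof of Theorem \ref{thm-exp}}}

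The upper bound is Theorem \ref{thm-alg}(i). For the lower bound we may assume by symmetry that $D=D(F)\le D(E)$. Suppose that $E$ and $F$ are $(1+t)^a$-equivalent with $0<a<1/(sD)$. We must prove that they are Lipschitz equivalent.

Write $p_i=x^{a_i}$ and $q_j=y^{b_j}$, where the $a_i$ are positive integers with greatest common divisor $1$, and so are the $b_j$. Then $y$ has degree $D$. Define $\ell(\bw)$ by $p_\bw=x^{\ell(\bw)}$. There is $j_0$ such that $\ell$ takes every value $j\ge j_0$.

Put
$$
R=\lceil C_7k\rceil,\qquad\delta=\varepsilon e^{-Dk},
$$
where $C_7$ is large and $\varepsilon$ is small, both depending only on $p$ and $q$. Since $saD<1$, Lemma \ref{lem-flat} gives, for large $n$, an $(R,\delta)$-flat word $\bu$ with $\rho(\bu)\le1$. This $\delta$ is in general too large for Lemma \ref{lem-exact}. We shall show that the flatness improves automatically. For $|\bw|\le R$ let
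$$
f(\bw)=\mu(h[\bu\bw])/\mu(h[\bu]).
$$

\begin{lemma}\label{lem-gap}
For every $A\ge1$ there is $\gamma=\gamma(A,p,q)>0$ with the following property. Let $\Sigma=\sum e_if(\bw_i)$, where the $e_i$ are integers with $\sum|e_i|\le A$. Suppose that $|\bw_i|\le R$, $\ell(\bw_i)\le j+A$ and $f(\bw_i)\le2x^j$ for all $i$. Then $\Sigma=0$ or $|\Sigma|\ge\gamma e^{-Dk}x^j$.
\end{lemma}

\begin{proof}
Let $r=e^{-k}x^{j+A}p_\bu$. Each $h[\bu\bw_i]$ is a union of cylinders of $\Pi(F,r)$. Its mass is at most $2x^jp_\bu$, so there are $O(e^k)$ of them. All cylinders of $\Pi(F,r)$ have masses $y^{l+b}$, where $y^l\asymp r$ and $b\ge0$ is bounded. Hence
$$
\mu(h[\bu])\,\Sigma=y^lg(y)
$$
for an integer polynomial $g$ of bounded degree and length $O(e^k)$. Now use \eqref{eq-Liou} and $\mu(h[\bu])\le p_\bu$.
\end{proof}

\begin{lemma}\label{lem-level}
There is $K=K(p)$ such that the following holds for small $\varepsilon$. If $\ell(\bw)=j\le R$, then $f(\bw)$ depends only on $j$, and $|f(\bw)x^{-j}-1|\le K\delta$.
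\end{lemma}

\begin{proof}
The cylinders $[\bw]$ with $\ell(\bw)=j$ are disjoint. Let $u_j$ be their total mass. We have $u_j>0$ for $j\ge j_0$, and $u_j=\sum p_iu_{j-a_i}$ for $j\ge\max a_i$. So the non-zero $u_j$ have a positive lower bound $1/K\le1$.

We use induction on $j$, the case $j=0$ being trivial. Let $\ell(\bw)=j>0$. Flatness gives $f(\bw)x^{-j}\ge1-\delta$. The induction hypothesis for the parent of $\bw$, together with flatness for its siblings, gives
$$
f(\bw)x^{-j}\le1+(K+1)\delta/c.
$$
By Lemma \ref{lem-gap}, the difference of two such values of $f$ vanishes when $\varepsilon$ is small. Call the common value $f_j$.

The complement of these cylinders is a union of cylinders of length $R$. So flatness gives
$$
1\ge u_jf_jx^{-j}+(1-u_j)(1-\delta).
$$
Thus $f_jx^{-j}\le1+\delta/u_j\le1+K\delta$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm-exp}.} Let $\sum_{i=0}^Ne_iX^i$ be the minimal polynomial of $x$ over $\Z$. By Lemma \ref{lem-level},
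$$
\sum_{i=0}^Ne_if_{j+i}=O(\delta x^j)\qquad(j_0\le j\le R-N).
$$
By Lemma \ref{lem-gap} these sums vanish when $\varepsilon$ is small. Solving the recurrence, we get
$$
f_j=\sum_zc_zz^j\qquad(j_0\le j\le R),
$$
where $z$ runs over the conjugates of $x$.

Every conjugate satisfies $\sum z^{a_i}=1$, so $|z|\ge x$. Equality forces all the $z^{a_i}$ to be positive, and then $z=x$ because the $a_i$ are coprime. Hence there is $\eta=\eta(p)>0$ with $|z|\ge e^\eta x$ for all $z\ne x$.

The last $N$ values of $f_j$ are $O(x^R)$. Inverting a fixed Vandermonde matrix gives $|c_zz^R|=O(x^R)$. Therefore
$$
f_jx^{-j}=c_x+O(e^{-\eta R/2})\qquad(j_0\le j\le R/2).
$$
Also $f_jx^{-j}\ge1/2$. Choose $\bw_0$ with $\ell(\bw_0)=j_0$. We have shown that $\bu\bw_0$ is $(R',\delta')$-flat, with
$$
R'=\Big\lfloor\frac{R/2-j_0}{\max a_i}\Big\rfloor,\qquad\delta'=O(e^{-\eta R/2}).
$$
For $C_7$ large we have $R'\ge C_3k$ and $\delta'\le e^{-C_2k}$. Lemmas \ref{lem-exact} and \ref{lem-inv} now give $\Z[p]=\Z[q]$ and $V_p=V_q$.

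If $x$ and $y$ were multiplicatively independent, we could choose $\theta$ with $\theta(y)=y$ and $\theta(x)\ne x$. This $\theta$ would lie in $V_q\setminus V_p$. So $\log x/\log y\in\Q$.

Finally, $x=\sum_{|\bw|=j_0}x^{\ell(\bw)+1}$, and each term is a monomial in $p$. Hence $\Z[x]=\Z[p]$, and likewise $\Z[y]=\Z[q]$. By Theorem A, $E$ and $F$ are Lipschitz equivalent. $\Box$

\section{\textbf{The endpoint: Proof of Theorem \ref{thm-series}}}

The implication (i)$\Rightarrow$(ii) follows from Lemma \ref{lem-univ} and Proposition \ref{pro-match}, with $T_n$ constant and $M_n=\omega(n)^s$. The implication (ii)$\Rightarrow$(iii) is clear.

Let $g:F\to E$ be an $\omega$-Lipschitz surjection, and put
$$
x_n=a^n\min_{|\bu|=n}\mu(g^{-1}[\bu]).
$$
By averaging, $x_n$ is a non-increasing sequence in $(0,1]$. We shall prove that, for some $\varepsilon_0>0$ and all large $N$,
\begin{equation}\label{eq-drop}
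x_N-x_{2N}\ge\varepsilon_0\,N\,\omega(2N)^{-s}.
\end{equation}
Summing over the powers of $2$ and using Cauchy condensation then gives (i).

By \eqref{eq-doub} there is $C_0$ such that $g$ maps each cylinder of length $j$ into a cylinder of length $n$ whenever $b^j\ge C_0a^n\omega(n)^s$. Fix $N$ and put $L=C_0\omega(2N)^s$. For $n\le2N$ let
$$
j_n=\lceil\log_b(La^n)\rceil,\qquad y_n=Lx_n,\qquad z_n=b^{j_n}a^{-n}x_n.
$$
Then $z_n$ is a positive integer and $y_n\le z_n<by_n$. Define integers $e_n$ by
\begin{equation}\label{eq-rec}
az_{n+1}=b^{j_{n+1}-j_n}z_n-e_n.
\end{equation}
We have $e_n=b^{j_{n+1}}a^{-n}(x_n-x_{n+1})$, so
\begin{equation}\label{eq-e}
0\le e_n\le ab\,(y_n-y_{n+1}).
\end{equation}

We need two arithmetic facts. First, since $\log a/\log b$ is irrational, some prime $\pi$ satisfies $\ord_\pi a/\log a>\ord_\pi b/\log b$. Hence there is $\gamma>0$ such that, for every integer $z$,
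\begin{equation}\label{eq-div}
b^{j_{n+l}-j_n}a^{-l}z\in\Z\quad\Longrightarrow\quad\ord_\pi z\ge\gamma l-\ord_\pi b.
\end{equation}
Second, Baker's lower bound for linear forms in logarithms \cite[Theorem 3.1]{Ba} gives a constant $K$ with
\begin{equation}\label{eq-Baker}
|b^ja^{-i}-1|\ge(i+1)^{-K}\qquad(i\ge1,\ j\in\Z).
\end{equation}

The next lemma shows that the losses $e_n$ cannot be sparse. Its counting step resembles the use of parity vectors in the $3x+1$ problem.

\begin{lemma}\label{lem-loss}
Let $0<\eta<1/(K+1)$. There are $\varepsilon>0$ and $Z_0$, independent of $N$, such that
$$
y_n-y_{n+H}\ge\varepsilon H,\qquad\text{where } H=\lceil\max\{y_n,Z_0\}^\eta\rceil,
$$
whenever $n+H\le2N$.
\end{lemma}

\begin{proof}
We choose $\varepsilon$ small and then $Z_0$ large.

\medskip
\textit{Case 1:} $Z:=y_n\ge Z_0$. Suppose that $y_n-y_{n+H}<\varepsilon H$. Let $l=\lceil C\log Z\rceil$, with $C=C(a,b)$ so large that $\pi^{\gamma l-\ord_\pi b}>bZ$.

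There are at least $H/2$ integers $u\in[n,n+H-l]$. By \eqref{eq-e}, at least $H/4$ of them satisfy
$$
e_u+\dots+e_{u+l-1}\le4ab\varepsilon l.
$$
The number of sequences of $l$ non-negative integers obeying this bound is $\binom{l+\lfloor4ab\varepsilon l\rfloor}{l}$. For small $\varepsilon$ it is at most $Z^{\eta/2}$.

The sequence $(j_{u+i}-j_u)_{1\le i\le l}$ takes at most $l+1$ values, since its entries are two-valued non-increasing functions of $j_u-\log_b(La^u)\in[0,1)$. For $Z_0$ large we have $H/4>(l+1)Z^{\eta/2}$. So there are $u<u'$ for which both sequences agree. By \eqref{eq-rec},
$$
b^{j_{u+l}-j_u}a^{-l}(z_u-z_{u'})=z_{u+l}-z_{u'+l}\in\Z.
$$
Since $|z_u-z_{u'}|<bZ$, \eqref{eq-div} forces $z_u=z_{u'}$. Therefore
$$
1\le b^{j_{u'}-j_u}a^{-(u'-u)}=\frac{y_u}{y_{u'}}\le1+\frac{2H}Z.
$$
By \eqref{eq-Baker}, $Z\le2(H+1)^{K+1}$. This is false for $Z_0$ large, because $\eta(K+1)<1$.

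\medskip
\textit{Case 2:} $y_n<Z_0$. Here $H=\lceil Z_0^\eta\rceil$ and $0<z_n<bZ_0$. If $e_n,\dots,e_{n+H-1}$ all vanished, then \eqref{eq-rec} and \eqref{eq-div} would give $z_n\ge\pi^{\gamma H-\ord_\pi b}$. This is false for $Z_0$ large. So $y_n-y_{n+H}\ge1/(ab)$ by \eqref{eq-e}, and it suffices to decrease $\varepsilon$ once more.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm-series}.} It remains to prove \eqref{eq-drop}. We have $y_n\le L$, and $L$ grows at most polynomially in $N$. Choose $\eta$ so small that $H\le N/2$ in Lemma \ref{lem-loss} for all large $N$. Starting from $n=N$, apply the lemma repeatedly until $n$ exceeds $3N/2$. Adding the inequalities gives
$$
L(x_N-x_{2N})\ge\varepsilon N/2,
$$
which is \eqref{eq-drop}. $\Box$

\end{document}
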